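\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\dr}{\operatorname{dr}}

\title{Coloring hypergraphs with bounded edge intersections\\ without an exponential loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} A hypergraph is $b$-simple if no two of its edges have more than $b$ vertices in common. Akhmejanova and Shabanov showed that for $n\geq n_0(b)$ an $n$-uniform $b$-simple hypergraph with maximum edge degree at most $c\,nr^{n-b}$ is $r$-colorable. We remove the exponential dependence on $b$, let $b$ grow polynomially with $n$, and gain a logarithmic factor. For all $r\geq2$ and $b\leq n^{1/2-\varepsilon}$, edge degree $c\varepsilon\frac{\ln n}{\ln\ln n}\,nr^{n-1}$ guarantees $r$-colorability when $n$ is large. If $b\ln r\leq n^{1/1000}$, then edge degree $c\,(n\ln n)\,r^{n-1}$ is enough. As an application we improve the lower bound on the number of edges in a non-$r$-colorable $b$-simple hypergraph.

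\section{Introduction}
We study degree conditions that force a uniform hypergraph with small edge intersections to be colorable. First we fix the terminology.

\subsection{Definitions}
All hypergraphs are finite. A hypergraph $H=(V,E)$ is \emph{$r$-colorable} if $V$ can be colored with $r$ colors so that no edge is monochromatic. The \emph{maximum edge degree} $\Delta(H)$ is the largest number of other edges met by one edge. We call $H$ \emph{$b$-simple} if $|e\cap f|\leq b$ for all distinct $e,f\in E$, and \emph{simple} if this holds with $b=1$. The \emph{girth} is the length of a shortest Berge cycle. Two edges with two common vertices form a cycle of length two.

\subsection{Related work}
Erd\H{o}s and Lov\'asz \cite{EL} proved that $\Delta(H)\leq r^{n-1}/4$ implies the $r$-colorability of an $n$-uniform hypergraph $H$. For large $n$ this was improved to $c(r)(n/\ln n)^{1-1/r}r^{n-1}$ by Radhakrishnan and Srinivasan \cite{RS} for two colors, and by Cherkashin and Kozik \cite{CK} in general.

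For simple hypergraphs, Kozik and Shabanov \cite{KS} reached $c\,nr^{n-1}$. In the different regime where $n$ is fixed and $r\to\infty$, Frieze and Mubayi \cite{FM} gained a factor of order $\ln r$, and Dhawan, Methuku and Vo \cite{DMV} recently obtained a much better constant.

For $b$-simple hypergraphs, Kostochka and Kumbhat \cite{KK} proved that $\Delta(H)\leq n^{1-\varepsilon}r^{n-1}$ suffices when $n>n_0(r,b,\varepsilon)$. Kozik \cite{Ko} obtained the condition $\Delta(H)\leq c\frac{n}{\ln n}r^{n-b-1}$. The result closest to ours is that of Akhmejanova and Shabanov \cite{AS}, who showed that
\begin{equation}\label{eq:AS}
\Delta(H)\leq(2e)^{-4}\,n\,r^{n-b}
\end{equation}
suffices for all $r\geq 2$ and $n>n_0(b)$. In the other direction, Kostochka and R\"odl \cite{KR} constructed non-$r$-colorable simple hypergraphs with $\Delta(H)\leq n^2r^{n-1}\ln r$.

\subsection{Main result}
\begin{theorem}\label{thm}
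For every $\varepsilon\in(0,1/2)$ there is $n_0$ with the following property. Let $n\geq n_0$, $r\geq2$ and $b\geq1$. An $n$-uniform $b$-simple hypergraph $H$ is $r$-colorable in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $b\leq n^{1/2-\varepsilon}$ and $\displaystyle\Delta(H)\leq10^{-6}\varepsilon\,\frac{\ln n}{\ln\ln n}\,n\,r^{n-1}$;
\item[\rm(ii)] $b\ln r\leq n^{1/1000}$ and $\Delta(H)\leq10^{-7}\,(n\ln n)\,r^{n-1}$.
\end{enumerate}
\end{theorem}

Neither degree bound depends on $b$. Part (i) improves \eqref{eq:AS} by a factor of order $r^{b-1}\ln n/\ln\ln n$ for every number of colors. Part (ii) improves it by a factor of order $r^{b-1}\ln n$, and covers all fixed $r$ and $b$. We have not optimized the numerical constants.

The theorem does not determine the true threshold. For fixed $r$ and $b$ it is still a factor of order $n/\ln n$ below the construction in \cite{KR}, and it says nothing for $b\geq\sqrt n$. The factor $\ln n$ may be hard to beat by local methods. In random $n$-SAT, both the algorithm of Coja-Oghlan \cite{CO} and the barrier for low-degree algorithms \cite{BH} lie at the corresponding order of $2^n\ln n$ occurrences per variable.

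We prove Theorem \ref{thm} in Section 2 and give two corollaries in Section 3.

\section{Proof of Theorem \ref{thm}}
The proof has two stages. First we fix the colors of almost all vertices, and leave a choice of two colors to each of the others. Although overlapping edges are strongly correlated, we can arrange that the remaining constraints form a Boolean formula of large girth. Then we satisfy this formula by random recoloring. We present the second stage first.

Several ideas are borrowed. Recoloring only a sparse set of free vertices is used in \cite{RS,KS,AS}, and sparsifying to obtain large girth in \cite{DLR,FM}. Changing a variable only when no new constraint is violated is the principle of the algorithm in \cite{CO}. Equalizing coins are a standard device of the semi-random method \cite{MR}.

\subsection{The Local Lemma}
We use a weighted form of the Local Lemma, in the spirit of the fractional hitting sets of Harris and Srinivasan \cite{HS}. Its proof is the usual induction.

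\begin{lemma}\label{lll}
In a product probability space, let $\mathcal Y$ be a finite family of nonnegative random variables, each determined by a specified set of at most $N$ coordinates. Let $\mathcal Y$ be partitioned into groups. Define the \emph{load} of a coordinate as the sum of $\E Y$ over the members $Y$ that use it. Suppose that every load is at most $1/(8N)$, and that $\sum_{Y\in G}\E Y\leq1/8$ for every group $G$. Then with positive probability $\sum_{Y\in G}Y<1$ for all groups $G$.
\end{lemma}
\begin{proof}
For $\mathcal B\subseteq\mathcal Y$ put $Z(\mathcal B)=\E\prod_G\max\{0,1-\sum_{Y\in G\cap\mathcal B}Y\}$. We show by induction on $|\mathcal B|$ that $Z(\mathcal B)\geq(1-2\E Y)Z(\mathcal B\setminus\{Y\})$ for $Y\in\mathcal B$. This gives $Z(\mathcal Y)>0$.

Obtain $\mathcal B'$ from $\mathcal B$ by deleting the group of $Y$ and all members that share a coordinate with $Y$. Comparing the products pointwise and using independence, we get $Z(\mathcal B\setminus\{Y\})-Z(\mathcal B)\leq\E Y\cdot Z(\mathcal B')$. The deleted members have total expectation at most $1/4$. So the induction hypothesis gives $Z(\mathcal B')\leq2Z(\mathcal B\setminus\{Y\})$, and the claim follows.
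\end{proof}

To \emph{forbid} an event, we put its indicator in a group by itself.

\subsection{The recoloring algorithm}
In a \emph{formula} $\F$, every variable has two literals $\lambda,\bar\lambda$, and an assignment makes exactly one of them true. A \emph{clause} is a set of literals of distinct variables. By analogy with monochromatic edges, we call a clause \emph{violated} if all its literals are true. Girth and distances refer to the hypergraph formed by the variable sets of the clauses. Put
$$
\bar C=\{\bar\lambda:\lambda\in C\},\qquad w(\lambda)=\sum_{C\ni\lambda}2^{1-|C|}.
$$

\begin{proposition}\label{formula}
Let $\ell$ be sufficiently large, $W=\frac1{300}\ln\ell$ and $K=\exp(\ell^{0.05})$. Let $\F$ have girth greater than $\ell$, with $\ell/20\leq|C|\leq10\ell$ for all clauses and $w(\lambda)\leq K$ for all literals. Suppose that some literals with $w(\lambda)\leq W$ are declared \emph{open}, and let $\op(S)$ be the number of open literals in a set $S$. Suppose also that every clause is declared \emph{regular} or \emph{exceptional}, that the exceptional clauses contribute at most $e^{-\sqrt\ell}$ to each $w(\lambda)$, and that every regular clause $C$ satisfies
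\begin{enumerate}
\item[\rm(a)] $\op(\bar C)\geq\ell/10$;
\item[\rm(b)] $\op(C)\leq\op(\bar C)+\ell/(100\ln W)$;
\item[\rm(c)] $\sum_{\lambda\in C}\min\{w(\bar\lambda),\ell^{1/5}\}\leq W\ell$.
\end{enumerate}
Then some assignment violates no clause of $\F$.
\end{proposition}

The proof occupies this subsection and the next. Put
$$
\delta=\ell^{-0.02},\qquad R_1=\lceil20\delta^{-1}\ln W\rceil,\qquad R=\lceil\delta^{-1}\ln^2\ell\rceil+1.
$$
Let $\delta_t=\delta$ for $t<R$, $\delta_R=\ell^{0.1}$, $\delta_{R+1}=0$, and $s_t=\sum_{j<t}\delta_j$. Fix disjoint intervals $I_1,\dots,I_R\subset[0,1/2]$ of lengths $\ell^{-0.99}\delta_t$.

Each variable $y$ independently receives a uniform initial value and two independent uniform numbers $\theta_y,\xi_y\in[0,1]$. The algorithm runs for $R+2$ rounds. At the start of round $t$, a variable $y$ with false literal $\lambda$ is a \emph{candidate} under the following conditions.
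\begin{itemize}
\item For $t\leq R_1$: $\lambda$ is open and $\theta_y\in I_t$.
\item For $R_1<t\leq R$: $\lambda$ is open, $\theta_y\in I_t$, and $y$ occurs in a violated clause.
\item For $t=R+1$: $\theta_y>1/2$, and $\bar\lambda$ lies in a clause that has exactly one false literal $\nu$, where $\bar\nu$ lies in a violated clause.
\item For $t=R+2$: $y$ occurs in a violated clause.
\end{itemize}
A literal is \emph{possible} in a round if it is true at the start of the round or its variable is a candidate. A literal is \emph{blocked} if it lies in a clause whose other literals are all possible.

In rounds $t\leq R$, a candidate $y$ switches to $\lambda$ if $\lambda$ is not blocked and $\xi_y\beta_{\lambda,t}\leq\ell^{-0.01}$. The constants $\beta_{\lambda,t}$ are defined below. In the last two rounds, $y$ switches whenever $\lambda$ is not blocked. All switches of a round are simultaneous.

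By the blocking rule, a clause that is not violated never becomes violated. In particular, a variable that has switched occurs in no violated clause. Each variable is a candidate in at most one of the first $R$ rounds.

\subsection{Analysis of the algorithm}
The value of a variable after round $t$ depends only on the random data within distance $3t$. Every computation below therefore takes place in a ball of radius $4R$. Such a ball contains no cycle, so we may compute as if the incidence graph of $\F$ were a forest.

For $\mu\in C$, the \emph{branch} $(C,\mu)$ is the component of $\F-C$ containing the variable of $\mu$. The \emph{cone} of a literal $\lambda$ is the union of the branches $(C,\mu)$ with $\lambda\in C$ and $\mu\in C\setminus\{\lambda\}$. The cones of $\lambda$ and $\bar\lambda$ are disjoint and avoid their variable. The cone of $\bar\mu$ lies in the branch $(C,\mu)$. Events determined by disjoint sets of variables are independent, and we use this without further comment.

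Run the algorithm on $\F-C$ with the same random data and constants. For $t\leq R$, let $P_t(C,\mu)$ be the event that $\mu$ is possible in round $t$ of this run. Let $P_{R+1}(C,\mu)$ be the event that $\mu$ is true after its round $R$. Define
$$
L_t(\lambda)=\bigcup_{C\ni\lambda}\ \bigcap_{\mu\in C\setminus\{\lambda\}}P_t(C,\mu),\qquad
\beta_{\lambda,t}=1-\Pr(L_t(\lambda))\qquad(t\leq R+1).
$$
This definition uses only constants from earlier rounds. We need two observations.
\begin{enumerate}
\item[(O1)] If the literal $\lambda$ of $y$ is initially false and $\theta_y\in I_t$, then $\lambda$ is blocked in round $t$ exactly when $L_t(\lambda)$ holds. Indeed, $\lambda$ was not possible before round $t$. So no clause containing it has been violated or has stopped a candidate, and the branches have evolved as if these clauses were absent.
\item[(O2)] If $\mu\in C$ is true after round $R$, then $P_{R+1}(C,\mu)$ holds. Indeed, let $v$ be the variable of $\mu$. It can change only in the round $t$ with $\theta_v\in I_t$, and up to that round the branch evolves identically with and without $C$. In that round $C$ can only prevent a switch to $\mu$ or cause a switch away from $\mu$.
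\end{enumerate}

\begin{proposition}\label{rounds}
For $1\leq t\leq R+1$, every open literal has $\beta_{\lambda,t}\geq\ell^{-0.01}$. Moreover, there are numbers $\pi_t(C,\mu)=\frac12+O(\ell^{-0.89})$ with $\Pr(P_t(C,\mu))\leq\pi_t(C,\mu)$ such that, whenever $C'\subseteq C$ and $|C\setminus C'|\leq2$,
\begin{equation}\label{eq:prod}
\prod_{\mu\in C'}2\pi_t(C,\mu)\leq
\begin{cases}4/3&\text{if $C$ is regular},\\ \exp(\ell^{0.2})&\text{if $C$ is exceptional}.\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $t$. For an open literal $\lambda$ of a variable $y$ and $j<t$, let $S_j(\lambda)$ be the event that $\theta_y\in I_j$, $\xi_y\beta_{\lambda,j}\leq\ell^{-0.01}$, and $L_j(\lambda)$ fails. For other literals let $S_j(\lambda)$ be empty. These events are disjoint for different $j$. By the induction hypothesis, $\Pr(S_j(\lambda))=\delta_j/\ell$ when $\lambda$ is open.

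Suppose that a clause $C$ is violated at the start of round $j\leq t$. Then it has been violated all along. By (O1), every $\mu\in C$ is initially true and satisfies none of the events $S_{j'}(\bar\mu)$ with $j'<j$. Let $V_j(\lambda)$ be the event that, for some $C\ni\lambda$, this condition holds for all $\mu\in C\setminus\{\lambda\}$. It is determined by the cone of $\lambda$, and it holds whenever $\lambda$ lies in a violated clause at the start of round $j$. By (a),
\begin{equation}\label{eq:V}
\Pr(V_j(\lambda))\leq w(\lambda)(1-s_j/\ell)^{\ell/10-1}+e^{-\sqrt\ell}\leq2w(\lambda)e^{-s_j/10}+e^{-\sqrt\ell}.
\end{equation}
Put $g_j(\lambda)=1$ for $j\leq R_1$, and $g_j(\lambda)=\Pr(V_j(\lambda))$ for $j>R_1$.

Now let $\mu\in C$ and consider the run on $\F-C$. If $\mu$ is initially true, then its variable switches in a round $j\leq R_1$ exactly when $S_j(\bar\mu)$ holds.

If $\mu$ is initially false, then a switch in round $j<t$ requires $\mu$ to be open, and has probability at most $(1+1/\ell)g_j(\bar\mu)\delta_j/\ell$. Here the factor $1+1/\ell$ accounts for the absence of $C$. That absence divides the probability of being unblocked by $1-\prod_{\nu\in C\setminus\{\mu\}}\Pr(P_j(C,\nu))$, and this product is exponentially small in $\ell$. The variable is a candidate in round $t$ itself with probability at most $\ell^{-0.99}\delta_tg_t(\bar\mu)$.

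Thus, with $\sigma=s_{\min\{t,R_1+1\}}\leq21\ln W$, we can take
\begin{equation}\label{eq:pi}
\begin{split}
2\pi_t(C,\mu)=1&+\frac\sigma\ell\bigl(\one[\mu\text{ open}]-\one[\bar\mu\text{ open}]\bigr)+\frac1\ell\sum_{R_1<j<t}\delta_jg_j(\bar\mu)\\
&+\ell^{-0.99}\delta_tg_t(\bar\mu)+\frac{s_t}{\ell^2}.
\end{split}
\end{equation}
This is $1+O(\ell^{-0.89})$, which proves \eqref{eq:prod} for exceptional clauses.

Let $C$ be regular, and sum the terms after the $1$ in \eqref{eq:pi} over $\mu\in C$. By (b), the first term gives at most $0.21$. For $j>R_1$, inequality \eqref{eq:V} implies
$$
g_j(\bar\mu)\leq\min\{w(\bar\mu),\ell^{1/5}\}\bigl(2e^{-s_j/10}+\ell^{-1/5}\bigr)+e^{-\sqrt\ell}.
$$
So (c) yields $\frac1\ell\sum_{\mu\in C}g_j(\bar\mu)\leq2W(e^{-s_j/10}+\ell^{-1/5})$. Since $s_{R_1+1}\geq20\ln W$ and $s_R\geq\ln^2\ell$, the second term gives $O(1/W)$. The third gives $O(\ell^{-0.01})$ for $t<R$ and $O(W\ell^{-0.09})$ for $t=R$. The last gives $o(1)$. The product in \eqref{eq:prod} is therefore at most $e^{0.21+o(1)}<4/3$.

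Finally, let $\lambda$ be open. By \eqref{eq:prod}, the probabilities $\prod_{\mu\in C\setminus\{\lambda\}}\Pr(P_t(C,\mu))$ for $C\ni\lambda$ have sum at most $2W$, and each is $o(1)$. Hence $\beta_{\lambda,t}\geq e^{-3W}=\ell^{-0.01}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
It remains to study the last two rounds. We omit the index $R+1$ from $P$, $L$ and $V$. By \eqref{eq:V}, $\Pr(V(\lambda))\leq3K\exp(-\ell^{0.1}/10)$ for every literal.

Suppose that $\mu$ is false after round $R$ but possible in one of the last two rounds. By the candidate rules and (O2), the following event holds:
$$
Q(\mu)=V(\bar\mu)\ \cup\bigcup_{C\ni\bar\mu}\ \bigcup_{\nu\in C\setminus\{\bar\mu\}}\Bigl(V(\bar\nu)\cap\bigcap_{\nu'\in C\setminus\{\bar\mu,\nu\}}P(C,\nu')\Bigr).
$$
It is determined by the cone of $\bar\mu$. Let $A(\lambda)$ be the event that, for some $C\ni\lambda$, every $\mu\in C\setminus\{\lambda\}$ satisfies $P(C,\mu)\cup Q(\mu)$ and at least one satisfies $Q(\mu)$. Two union bounds, using \eqref{eq:prod} and $w\leq K$, show that $\Pr(Q(\mu))$ and $\Pr(A(\lambda))$ are at most
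$$
(K\ell)^{O(1)}\exp(-\ell^{0.1}/10)\leq\exp(-\ell^{0.1}/20).
$$
If $A(\lambda)$ fails and a clause blocks $\lambda$ in one of the last two rounds, then all other literals of that clause were true after round $R$. In particular, $L(\lambda)$ holds.

For a literal $\mu$ of a variable $v$, let $G(\mu)$ be the event that $\mu$ is initially true, $\theta_v>1/2$, and both $L(\bar\mu)$ and $A(\bar\mu)$ fail. For every $C\ni\mu$, this event is determined by the branch $(C,\mu)$ and is contained in $P(C,\mu)$. If $\bar\mu$ is open, then $\Pr(G(\mu))\geq\ell^{-0.01}/5$. Define
$$
B(\lambda)=\bigcup_{C\ni\lambda}\ \bigcap_{\mu\in C\setminus\{\lambda\}}\bigl(P(C,\mu)\setminus G(\mu)\bigr).
$$
By (a) and \eqref{eq:prod},
$$
\Pr(B(\lambda))\leq2K(1-\ell^{-0.01}/5)^{\ell/10-1}+\exp(\ell^{0.2}-\sqrt\ell).
$$
Hence $\Pr(A(\lambda)\cup B(\lambda))\leq\exp(-\ell^{0.09})$.

Suppose that a clause $C_0$ is violated at the end, and let $\bar\lambda\in C_0$. We claim that $A(\lambda)\cup B(\lambda)$ holds. The variable of $\lambda$ was a candidate in the last round, so some clause $C$ blocked $\lambda$ in that round. If $A(\lambda)$ fails, then all $\mu\in C\setminus\{\lambda\}$ were true after round $R$. If one of them satisfied $G(\mu)$, its variable would have been an unblocked candidate in round $R+1$. It would have switched, and $\mu$ would not have been possible in the last round. So $B(\lambda)$ holds by (O2).

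The events $A(\lambda)\cup B(\lambda)$ for $\bar\lambda\in C_0$ are determined by disjoint cones. Thus $C_0$ is violated at the end with probability at most $\exp(-\ell^{1.09}/20)$. Every variable occurs in at most $2K2^{10\ell}$ clauses, so a ball of radius $4R$ contains at most $\exp(\ell^{1.03})$ variables and clauses. By Lemma \ref{lll} we can forbid all these failures simultaneously.
\end{proof}

\subsection{Construction of the formula}
We return to the hypergraph $H$. In case (ii) take $\varepsilon=1/4$, so that $b\leq n^{1/2-\varepsilon}$ in both cases. Put
$$
\ell=\lfloor n^{\varepsilon/10}\rfloor,\quad p=\frac\ell n,\quad h=b^2\ell^4\leq\frac n{\ell^{16}},\quad\Lambda_0=r^{b\ln^2n},\quad\Lambda_1=r^{b\ell^3},
$$
and take $W$ and $K$ from Proposition \ref{formula}. Let $\kappa=W/(300\ln W)$ in case (i) and $\kappa=W/300$ in case (ii). Then
$$
\Delta(H)\leq D:=\kappa nr^{n-1},
$$
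and every vertex lies in at most $D+1\leq2D$ edges. Put $\Lambda=1$ in case (i) and $\Lambda=\Lambda_0$ in case (ii). In both cases $\Lambda\leq\exp(\ell^{0.045})$. All estimates below hold for $n\geq n_0(\varepsilon)$, uniformly in $r$ and $b$.

For $u\neq v$, let $d(u,v)$ be the number of edges containing $u$ and $v$. Call $u$ and $v$ \emph{tied} if $d(u,v)\geq D/\Lambda_0$. Let $\Gamma(y)$ be the set of vertices tied to $y$, and $\Gamma[y]=\Gamma(y)\cup\{y\}$. Then $|\Gamma(y)|\leq n\Lambda_0$. The symmetric matrix $M$ with zero diagonal and entries
$$
M(u,v)=d(u,v)/D+\one[u,v\text{ tied}]
$$
has row sums at most $\Lambda_0^2$. Call $u\neq v$ \emph{close} if $M^j(u,v)\geq1/\Lambda_1$ for some $1\leq j\leq\ell$. Tied vertices are close. Every vertex is close to at most $\ell\Lambda_0^{2\ell}\Lambda_1\leq\Lambda_1^2$ others.

Make each vertex \emph{free} independently with probability $p$, and let $U$ be the set of free vertices. Give each free vertex a uniformly random \emph{list} of two colors, and each other vertex a uniformly random list of one color. The lists are the coordinates in Lemma \ref{lll}.

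For an edge $e$ and a color $i$, the pair $(e,i)$ is \emph{active} if $i$ belongs to all lists on $e$. Thus
\begin{equation}\label{eq:active}
\Pr\bigl((e,i)\text{ is active}\mid U\bigr)=r^{-n}2^{|e\cap U|}.
\end{equation}
A vertex $y\in e\cap U$ is \emph{dropped} from $e$ if it is close to another vertex of $e\cap U$, and is \emph{kept} in $e$ otherwise. Let $\dr(e)$ be the number of dropped vertices.

Call an edge \emph{crowded} if it contains $h$ vertices close to one of its vertices. The variables of our formula $\F$ are the free vertices. The literals of $y$ are the pairs $(y,i)$ with $i$ in its list. Every active pair $(e,i)$ with $e$ not crowded gives the clause
$$
C(e,i)=\{(y,i):y\text{ is kept in }e\}.
$$
An assignment violating no clause yields a coloring in which only crowded edges can be monochromatic.

\begin{proposition}\label{drop}
Let $S$ be a subset of the union of at most $\ell$ non-crowded edges. Let $T$ count the free vertices of $S$ that are close to another free vertex of $S$ lying with them in one of these edges. Then $\E\,\ell^{T}\leq2$.
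\end{proposition}
\begin{proof}
The relation in the statement defines a graph on $S$ with at most $\ell n$ vertices and maximum degree at most $\ell h$. The $T$ vertices can be partitioned into stars of this graph, each with at least two vertices. Summing over all families of disjoint stars gives
$$
\E\,\ell^T\leq\exp\Bigl(\ell n\sum_{j\geq1}(\ell h)^j(\ell p)^{j+1}\Bigr)\leq\exp(2\ell^{-10}).\qedhere
$$
\end{proof}

\subsection{Analysis of the bad events}

\subsubsection{Bad event 1: crowded edges}
For every crowded edge $e$, fix a set $e^\circ\subset e$ of $h$ vertices close to one vertex. We forbid the event that the lists on $e^\circ$ have a common color. Its probability is at most $r((1+p)/r)^h\leq r^{1-h/2}$.

An edge is determined by any $b+1$ of its vertices. So a given vertex lies in $e^\circ$ for at most $\Lambda_1^{2+2(b+1)}\leq r^{6b^2\ell^3}$ edges $e$. These events therefore create loads at most $e^{-\ell}$. If they are avoided, no crowded edge can become monochromatic. From now on, all edges considered are non-crowded.

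\subsubsection{Bad event 2: clauses of the wrong size}
We forbid active pairs $(e,i)$ with $|e\cap U|\notin[\ell/10,10\ell]$ or $\dr(e)\geq\ell/20$. By \eqref{eq:active}, Chernoff's bound and Proposition \ref{drop}, a given pair is of this kind with probability at most
$$
r^{-n}\bigl(2^{\ell/10}e^{-0.405\ell}+2^{-10\ell}e^{3\ell}+2^{10\ell+1}\ell^{-\ell/20}\bigr)\leq2r^{-n}e^{-\ell/3}.
$$
The loads are at most $e^{-\ell/4}$. If these events are avoided, then $\ell/20\leq|C|\leq10\ell$ for all clauses, and each edge is active in at most one color.

\subsubsection{Bad event 3: short cycles}
Consider a cyclic sequence of $j$ distinct vertices, $2\leq j\leq\ell$, with the following properties. Each of its $j$ steps either joins two tied vertices or is assigned an edge containing both ends. The assigned edges are distinct. At least one step joins two vertices that are not close. We forbid the event that each assigned edge is active in some color.

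If there are $m$ assigned edges, their union has at least $mn-m^2b$ vertices. So the event has probability at most
$$
r^m\Bigl(\frac{1+p}r\Bigr)^{mn-m^2b}\leq D^{-m}(\kappa n)^\ell e^{\ell^2}r^{b\ell^2}.
$$
We now sum $D^{-m}$ over the configurations in which some assigned edge contains a given vertex. There are at most $2Dn^2$ choices of this edge and the ends $u,u'$ of its step. The other $j-1$ steps form a walk from $u'$ to $u$, weighted by $M$.

If $u,u'$ are not close, these walks have total weight at most $1/\Lambda_1$. Otherwise one step of the walk has an entry of $M$ below $1/\Lambda_1$. Using the row sums on either side of that step, the total weight is then at most $\ell\Lambda_0^{2\ell}/\Lambda_1$. Hence the loads are at most
$$
2\ell^2n^2(\kappa n)^\ell e^{\ell^2}r^{b\ell^2}\Lambda_0^{2\ell}/\Lambda_1\leq e^{-\ell}.
$$

\begin{proposition}\label{stars}
If bad events 2 and 3 are avoided, then $\F$ has girth greater than $\ell$. Moreover, let $(e,i)$ be active. For a vertex $y$ kept in $e$, let $i_y$ be the other color in its list. Then every edge $f\ni y$ with $(f,i_y)$ active meets $e$ only in $y$. The sets formed by $\Gamma[y]$ together with all such edges $f$ are disjoint for different $y$.
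\end{proposition}
\begin{proof}
Two variables of a clause are never close, which proves the claim on girth.

Suppose that $x\in f\cap e$ and $x\neq y$. If $x$ is not close to $y$, then $e$ and $f$ form a forbidden cycle. If $x$ is close to $y$, then $x$ is not free, because $y$ is kept in $e$. Its list is then $\{i\}$, so $(f,i_y)$ is not active. Thus $f\cap e=\{y\}$.

It follows that the set belonging to $y$ contains no other kept vertex $y'$. A common vertex $x$ of the sets of $y$ and $y'$ would then give a forbidden cycle $y,x,y'$.
\end{proof}

\subsubsection{Bad event 4: very heavy literals}
For each vertex $v$, form a group from the random variables
$$
K^{-1}2^{1-|C(e,i)|}\,\one[(e,i)\text{ is active}],\qquad e\ni v,\quad 1\leq i\leq r.
$$
By \eqref{eq:active} and Proposition \ref{drop}, the group has total expectation at most $8\kappa n/K$. The loads are at most $n^3/K$. If all these groups have sums below $1$, then $w(\lambda)\leq K$ for every literal.

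\subsubsection{Bad event 5: too many exceptional clauses}
In case (ii) we need a version of $w$ that depends on few coordinates. Let $\chi_{y,i}(f)$ be the indicator that all vertices of $f\cap\Gamma(y)$ have the list $\{i\}$. Call the literal $(y,i)$ \emph{light} if
$$
\hat w(y,i):=\sum_{f\ni y}r^{-|f\setminus\Gamma[y]|}\chi_{y,i}(f)\leq W/4.
$$
This property depends only on the lists on $\Gamma(y)$.

Fix a pair $(e,i)$ and condition on lists on $e$ that make it active. For $y$ kept in $e$, write $\lambda_y=(y,i)$ and $\bar\lambda_y=(y,i_y)$. Let $\mathcal N_y$ be the set of edges $f$ with $f\cap e=\{y\}$, and put $a_y=r^{1-n}|\mathcal N_y|$. Then $\sum_{y\in e}a_y\leq\kappa n$.

For $f\in\mathcal N_y$, put $\phi_f=2^{1-|C(f,i_y)|}$ if $(f,i_y)$ is active and $y$ is kept in $f$, and $\phi_f=0$ otherwise. When Proposition \ref{stars} applies, $w(\bar\lambda_y)=\sum_{f\in\mathcal N_y}\phi_f$. If $f_1,\dots,f_m\in\mathcal N_y$, $m\leq\ell$, have union $F$, then
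\begin{equation}\label{eq:phi}
\E\Bigl(\prod_j\phi_{f_j}\Bigm|\text{lists on }\Gamma(y)\Bigr)\leq2r^{-|F\setminus\Gamma[y]|}\prod_j\chi_{y,i_y}(f_j),
\qquad\E\prod_j\phi_{f_j}\leq2r^{1-|F|}.
\end{equation}
Indeed, the product vanishes unless all vertices of $F\cap\Gamma(y)$ have the list $\{i_y\}$. A free vertex of $F\setminus\Gamma[y]$ doubles the probability of activity, as in \eqref{eq:active}, and at least halves the product unless it is dropped. Proposition \ref{drop} bounds the effect of the dropped vertices by a factor $2$.

Put $k=\lceil\ln\ln n\rceil$. We use the following statistics $X^s_y$ and levels $\Theta^s$. In case (i) only $s=1$ is used.
\begin{align*}
X^1_y&=\ell^{-1/5}\sum_{f\in\mathcal N_y}\phi_f,&\Theta^1&=2\kappa\ell^{4/5},\\
X^2_y&=\one[\bar\lambda_y\text{ is not light}],&\Theta^2&=\ell/50,\\
X^3_y&=\tfrac12\bigl(\one[\lambda_y\text{ is light}]+X^2_y\bigr),&\Theta^3&=\ell/2,\\
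X^4_y&=\one[\bar\lambda_y\text{ is light}]\,(2/W)^k\sum\phi_{f_1}\cdots\phi_{f_k},&\Theta^4&=\ell/\sqrt W.
\end{align*}
The last sum runs over ordered $k$-tuples of distinct edges of $\mathcal N_y$.

\begin{proposition}\label{means}
There are numbers $\rho^s_y$, depending only on $s$, $e$ and $y$, such that $\E X^s_y\leq\rho^s_y$ under the above conditioning and $p\sum_{y\in e}\rho^s_y\leq\Theta^s$.
\end{proposition}
\begin{proof}
By \eqref{eq:phi} we can take $\rho^1_y=2a_y\ell^{-1/5}$.

All vertices of $e\cap\Gamma(y)$ have the list $\{i\}$. So only edges avoiding $e\cap\Gamma(y)$ contribute to $\hat w(y,i_y)$, each with mean at most $r^{1-n}$. Such an edge either belongs to $\mathcal N_y$ or contains a vertex of $e\setminus\Gamma[y]$. There are at most $nD/\Lambda_0\leq r^{n-1}$ edges of the second kind. Markov's inequality therefore allows $\rho^2_y=4(a_y+1)/W$.

Exchanging the colors $i$ and $i_y$ outside $e$ preserves the distribution, and turns $\hat w(y,i_y)$ into a partial sum of $\hat w(y,i)$. Hence $\lambda_y$ is no more likely to be light than $\bar\lambda_y$, and we can take $\rho^3_y=1/2$.

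For $s=4$, consider first the tuples whose edges are pairwise disjoint outside $\Gamma[y]$. By \eqref{eq:phi}, given the lists on $\Gamma(y)$, their expected contribution to the sum is at most $2\hat w(y,i_y)^k$. This is at most $2(W/4)^k$ when $\bar\lambda_y$ is light. There are at most $k^2(2D)^{k-1}nD/\Lambda_0$ other tuples. Each has expectation at most $2r^{-k(n-1)+k^2b}$, so together they contribute at most
$$
2k^2n(2\kappa n)^kr^{k^2b}/\Lambda_0\leq1.
$$
Thus $\E X^4_y\leq3\cdot2^{-k}\leq W^{-1/2}=:\rho^4_y$.
\end{proof}

Put $\gamma=\ell^{-0.01}$. Call $e$ \emph{normal} if $\bigl||e\cap U|-\ell\bigr|\leq\ell^{0.9}$ and $\dr(e)\leq\ell^{0.6}$. Declare $C(e,i)$ \emph{regular} if $e$ is normal and
\begin{equation}\label{eq:regular}
\sum_{y\text{ kept in }e}\min\{X^s_y,1\}\leq(1+\gamma)\Theta^s\quad\text{for every $s$ in use}.
\end{equation}
All other clauses are exceptional.

We detect failures of \eqref{eq:regular} by a factorial moment. Each $X^s_y$ is a sum of nonnegative \emph{terms}: one for each edge if $s=1$, a single term if $s=2,3$, and one for each $k$-tuple if $s=4$. The \emph{support} of a term consists of the vertices outside $e$ that lie in its edges or, if $s\geq2$, in $\Gamma(y)$.

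Let $J=\lceil\ell^{0.7}\rceil$. Expand $\sum X^s_{y_1}\cdots X^s_{y_J}$, summed over ordered $J$-tuples of distinct kept vertices, into products of terms. Retain the products whose terms have pairwise disjoint supports, and divide their sum by $((1+\gamma/2)\Theta^s)^J$. Call the result $Z^s$.

If bad events 2 and 3 are avoided, then by Proposition \ref{stars} every nonzero product is retained. If moreover \eqref{eq:regular} fails for $s$, the undivided sum is at least $((1+\gamma)\Theta^s-J)^J$. Since $\Theta^s\geq\ell^{4/5}$, this gives $Z^s\geq1$. Consequently
$$
\Xi(e,i)=2^{1-|C(e,i)|}\,\one[(e,i)\text{ is active}]\Bigl(\one[e\text{ is not normal}]+\one[e\text{ is normal}]\sum_sZ^s\Bigr)
$$
is at least $2^{1-|C(e,i)|}$ whenever $C(e,i)$ is exceptional.

We now estimate $\E\,\Xi(e,i)$, with no conditioning. Recall that $|C(e,i)|=|e\cap U|-\dr(e)$. By \eqref{eq:active}, Proposition \ref{drop} and Chernoff's bound, the part where $e$ is not normal contributes at most
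$$
4r^{-n}\bigl((2/\ell)^{\ell^{0.6}}+2^{\ell^{0.6}}e^{-\ell^{0.8}/3}\bigr).
$$
Given the lists on $e$, terms with disjoint supports are independent. Also, $J$ prescribed vertices are all free with probability $p^J$. So by \eqref{eq:active} and Proposition \ref{means}, each $Z^s$ contributes at most
\begin{equation}\label{eq:moment}
2^{1+\ell^{0.6}}r^{-n}\Bigl(\frac{p\sum_{y\in e}\rho^s_y}{(1+\gamma/2)\Theta^s}\Bigr)^J\leq2^{1+\ell^{0.6}}r^{-n}e^{-\ell^{0.69}/3}.
\end{equation}
Altogether $\E\,\Xi(e,i)\leq r^{-n}e^{-\ell^{0.6}}$.

For each vertex $v$, form a group from the summands in the expansion of $e^{\sqrt\ell}\sum_{e\ni v,\,i}\Xi(e,i)$. Its total expectation is at most $2\kappa n\exp(\sqrt\ell-\ell^{0.6})$. Each summand uses only the coordinates in $e$ and in the supports of its terms, and it appears in $n$ groups. A vertex $x$ can be used in three ways.
\begin{itemize}
\item It lies in $e$. This gives a load of at most $2\kappa n^2\exp(\sqrt\ell-\ell^{0.6})$.
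\item In case (ii), it is tied to a vertex of $e$. This multiplies the previous bound by at most $n\Lambda_0$.
\item It lies in an edge $f\in\mathcal N_y$. There are at most $2D$ choices of $f$, then at most $Dr$ choices of $(e,i)$, and these determine $y$. By \eqref{eq:phi}, the terms of $X^s_y$ involving $f$ have total expectation at most $2\Lambda r^{1-n}$. For $s=4$ this uses $k(2\kappa n)^{k-1}r^{k^2b}\leq\Lambda_0$. Replacing one factor in \eqref{eq:moment} by this bound, we see that the summands of $\Xi(e,i)$ involving $f$ have total expectation at most $2J\Lambda r^{1-n}\cdot r^{-n}e^{-\ell^{0.6}}$.
\end{itemize}
Thus these groups create loads at most $n^6\Lambda\exp(\sqrt\ell-\ell^{0.6})\leq e^{-\sqrt\ell}$. If their sums are all below $1$, and bad events 2 and 3 are avoided, then exceptional clauses contribute at most $e^{-\sqrt\ell}$ to each $w(\lambda)$.

\subsection{Completion of the proof}
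Every random variable introduced in Section 2.5 uses at most $N=\ell^2n\Lambda\leq\exp(\ell^{0.046})$ coordinates. The total load of any coordinate is at most $\exp(-\ell^{0.049})$, and every group has total expectation $o(1)$. So Lemma \ref{lll} gives lists for which all five kinds of bad events are avoided. It remains to choose the open literals and verify (a)--(c) for a regular clause $C=C(e,i)$. Note that $|C|\geq\ell-2\ell^{0.9}$.

Inequality \eqref{eq:regular} for $s=1$ gives
$$
\sum_{\lambda\in C}\min\{w(\bar\lambda),\ell^{1/5}\}\leq3\kappa\ell,
$$
which implies (c).

In case (i), declare $\lambda$ open if $w(\lambda)\leq W$. Then at most $3\kappa\ell/W=\ell/(100\ln W)$ literals of $\bar C$ are not open. This gives (a) and (b).

In case (ii), declare $\lambda$ open if it is light and $w(\lambda)\leq W$. Let $u$ and $\bar u$ be the numbers of light literals in $C$ and $\bar C$. By \eqref{eq:regular} for $s=2$ and $s=3$,
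$$
\bar u\geq|C|-\ell/40,\qquad u+|C|-\bar u\leq(1+\gamma)\ell.
$$
If $\bar\lambda_y$ is light and $w(\bar\lambda_y)>W$, then $X^4_y\geq1$, because every $\phi_f$ is at most $2^{1-\ell/20}$. So \eqref{eq:regular} for $s=4$ gives $\op(\bar C)\geq\bar u-2\ell/\sqrt W$. This proves (a). It also gives
$$
\op(C)-\op(\bar C)\leq\gamma\ell+2\ell^{0.9}+\frac{2\ell}{\sqrt W}\leq\frac\ell{100\ln W},
$$
which is (b).

Proposition \ref{formula} now provides an assignment violating no clause. Together with the colors of the non-free vertices, it is a proper $r$-coloring of $H$. This proves Theorem \ref{thm}.\qed

\section{Corollaries}
\subsection{The maximum vertex degree}
\begin{corollary}\label{vertex}
Let $n\geq n_0(\varepsilon)$ and $b\leq n^{1/2-\varepsilon}$. Every non-$r$-colorable $n$-uniform $b$-simple hypergraph has a vertex of degree greater than $10^{-6}\varepsilon\,r^{n-1}\ln n/\ln\ln n$. If $b\ln r\leq n^{1/1000}$, it has a vertex of degree greater than $10^{-7}r^{n-1}\ln n$.
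\end{corollary}
\begin{proof}
The maximum edge degree is at most $n$ times the maximum vertex degree, so this follows from Theorem \ref{thm}.
\end{proof}

\subsection{The number of edges}
Let $m(n,r,b)$ be the least number of edges in a non-$r$-colorable $n$-uniform $b$-simple hypergraph. For fixed $r$ and $b$, the bounds of \cite{AS} and \cite{KR} read
$$
c_1\,(r^n)^{1+1/b}\leq m(n,r,b)\leq c_2\,(nr^n)^{1+1/b}.
$$
We raise the lower bound by a factor of order $(\ln n)^{1+1/b}$.

\begin{corollary}
For fixed $r\geq2$ and $b\geq1$ there is $c=c(r,b)>0$ such that, for all large $n$,
$$
m(n,r,b)\geq c\,(r^n\ln n)^{1+1/b}.
$$
\end{corollary}
\begin{proof}
We use the trimming argument of \cite{EL,KK,Ko,AS}. Let $H=(V,E)$ be $n$-uniform, $b$-simple and not $r$-colorable. From every edge delete $b$ vertices of largest degree in $H$. The result is $(n-b)$-uniform, $b$-simple and not $r$-colorable. By Corollary \ref{vertex} it has a vertex $v$ of degree $d\geq10^{-7}r^{n-b-1}\ln(n-b)$.

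The $b$-sets deleted from the $d$ edges through $v$ are distinct, since $H$ is $b$-simple. All their vertices have degree at least $d$ in $H$. So $H$ has a set $S$ of $m=\lceil d^{1/b}\rceil$ vertices of degree at least $d$.

Every edge $e$ satisfies $|e\cap S|\leq b+\binom{|e\cap S|}{b+1}$, and each $(b+1)$-subset of $S$ lies in at most one edge. Summing over the edges gives
$$
md\leq b|E|+\binom m{b+1}\leq b|E|+\frac{md}2.
$$
Hence $|E|\geq d^{1+1/b}/(2b)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Akhmejanova, D. Shabanov, Coloring hypergraphs with bounded cardinalities of edge intersections, arXiv:1909.00448.
\bibitem{BH} G. Bresler, B. Huang, The algorithmic phase transition of random $k$-SAT for low degree polynomials, arXiv:2106.02129.
\bibitem{CK} D. Cherkashin, J. Kozik, A note on random greedy coloring of uniform hypergraphs, \emph{Random Structures Algorithms} 47 (2015), 407--413.
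\bibitem{CO} A. Coja-Oghlan, A better algorithm for random $k$-SAT, arXiv:0902.3583.
\bibitem{DMV} A. Dhawan, A. Methuku, M.-Q. Vo, List coloring uncrowded hypergraphs at the shattering threshold, arXiv:2606.18048.
\bibitem{DLR} R. Duke, H. Lefmann, V. R\"odl, On uncrowded hypergraphs, \emph{Random Structures Algorithms} 6 (1995), 209--212.
\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.
\bibitem{FM} A. Frieze, D. Mubayi, Coloring simple hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 767--794.
\bibitem{HS} D. Harris, A. Srinivasan, The Moser--Tardos framework with partial resampling, arXiv:1406.5943.
\bibitem{KK} A. Kostochka, M. Kumbhat, Coloring uniform hypergraphs with few edges, \emph{Random Structures Algorithms} 35 (2009), 348--368.
\bibitem{KR} A. Kostochka, V. R\"odl, Constructions of sparse uniform hypergraphs with high chromatic number, \emph{Random Structures Algorithms} 36 (2010), 46--56.
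\bibitem{Ko} J. Kozik, Multipass greedy coloring of simple uniform hypergraphs, arXiv:1310.5984.
\bibitem{KS} J. Kozik, D. Shabanov, Improved algorithms for colorings of simple hypergraphs and applications, arXiv:1409.6921.
\bibitem{MR} M. Molloy, B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{RS} J. Radhakrishnan, A. Srinivasan, Improved bounds and algorithms for hypergraph 2-coloring, \emph{Random Structures Algorithms} 16 (2000), 4--32.
\end{thebibliography}
\end{document}
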